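\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\body}{\operatorname{body}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Two-Handed Planar Assembly Sequencing\\ with Connectivity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{connected assembly sequencing}, a product must be taken apart completely by repeatedly splitting a subassembly into two connected subassemblies with a single translation. Agarwal, Aronov, Geft, and Halperin proved that finding one such split is NP-complete, and left open the problem of finding a complete sequence. We show that the sequencing problem is NP-complete, even for unit-grid squares. In fact, it is NP-hard to distinguish an assembly that can be taken apart completely by vertical translations from one that has no connected split in any direction. The same holds for unit-grid cubes in space, which answers a second question of Agarwal et al. On the positive side, we solve the sequencing problem in $N^{O(h+1)}$ time for arbitrary polygonal parts and arbitrary directions, where $N$ is the number of vertices and $h$ is the number of holes of the assembly. The exponent must depend on $h$ unless $\mathrm{FPT}=\mathrm{W}[1]$: sequencing is W[1]-hard in $h$, whereas a single split can be found in $2^hN^{O(1)}$ time.
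\end{abstract}

\section{Introduction}

An assembly planner receives the parts of a product in their final positions and must find an order in which to put them together. The task is usually solved backwards. One splits the product into two rigid groups that can be pulled apart, and continues with each group until only single parts remain. If each step is one translation, and nothing else is required, the problem is solvable in polynomial time~\cite{WL,HLW}. A feasible split is easy to find, and no split is ever a mistake, because deleting parts cannot obstruct a later motion.

A group of parts that do not touch is hard to hold, so plans are commonly required to keep every group connected. Wilson et al.~\cite{WKLL} asked in 1995 whether a split can still be found efficiently under this constraint. Agarwal, Aronov, Geft, and Halperin~\cite{AAGH} proved that this \emph{partitioning} problem is NP-complete, even for unit-grid squares, and that it is fixed-parameter tractable in the size of the smaller group.

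These results do not settle the planner's actual task, and Agarwal et al.\ leave it open. Hardness of one step does not imply hardness of the whole plan, since the two halves of a hard instance may be impossible to take apart for an easily recognized reason. An algorithm for one step does not give a plan either, since under the connectivity constraint a feasible split can lead to a dead end. For polyominoes with holes, the sequencing problem was also raised by Balanza-Martinez et al.~\cite{BM}. We determine its complexity, both in general and in terms of the number of holes.

\paragraph{Our contributions}
We use the model of~\cite{AAGH}. An \emph{assembly} $A$ is a set of $n$ simple polygons, called \emph{parts}, with disjoint interiors and $N$ vertices in total. Two parts are \emph{adjacent} if they share a segment of positive length, and a set of parts is \emph{connected} if its adjacency graph is. A \emph{partition in direction $d$} is a pair $(X,Y)$ of nonempty complementary subsets such that $X$ can be translated to infinity along $d$ without overlapping the interior of a part of $Y$. Sliding contact is allowed. The partition is \emph{connected} if $X$ and $Y$ are both connected.

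Let $D$ be the set of permitted directions: either all directions or a given finite list. Since $X$ and $Y$ may trade roles, we assume $D=-D$. A \emph{connected sequence} for $A$ is a binary tree of subsets of $A$, with root $A$ and single parts as leaves, in which the children of each internal node form a connected partition of that node in a direction from $D$. If such a tree exists, $A$ is \emph{decomposable}. \textsc{Connected Sequencing} is the problem of deciding whether a given connected assembly is decomposable.

Our first result is that \textsc{Connected Sequencing} is NP-complete for unit-grid squares (Section~\ref{sec:hard}). The reduction produces assemblies of two extreme kinds. Either vertical translations suffice for a complete sequence, or there is no connected partition in any direction. Hardness therefore holds for every $D$ that contains the vertical direction, and the hardness of partitioning follows as well. The construction extends to unit-grid cubes with all spatial directions permitted. For these, the complexity of finding even one connected partition was left open in~\cite{AAGH}.

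Our second result is an $N^{O(h+1)}$-time algorithm for polygonal assemblies with $h$ holes (Section~\ref{sec:alg}). It does not restrict the shapes of the parts, the holes, or the cuts. To our knowledge, no polynomial bound was known even for polyominoes with one hole of arbitrary shape. The algorithm rests on two exchange properties. A partition that opens no hole is never a mistake. For any other partition, all that matters is its direction and the places where it enters and leaves the material.

Our third result is that \textsc{Connected Sequencing} for polygons is W[1]-hard with parameter $h$ (Section~\ref{sec:w1}). Under the Exponential Time Hypothesis (ETH), it has no $f(h)N^{o(\sqrt h)}$-time algorithm. A single connected partition can be found in $2^hN^{O(1)}$ time (Proposition~\ref{prop:one}), so this parameter separates sequencing from partitioning.

\paragraph{Related work}
Arkin, Connelly, and Mitchell~\cite{ACM} related separation by a translation to monotone paths among obstacles. We use that correspondence throughout. Wilson and Latombe~\cite{WL} introduced the non-directional blocking graph, which reduces the continuum of directions to polynomially many, in the plane and in space; see also~\cite{HLW}. Kavraki and Kolountzakis~\cite{KK} proved that connected partitioning is NP-complete when a step may consist of many translations.

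For polyominoes, Schmidt et al.~\cite{Schmidt} gave polynomial-time algorithms for shapes with no holes or with convex holes, including a greedy method for sequences of straight cuts. Balanza-Martinez et al.~\cite{BM} showed that a greedy method finds complete sequences for hole-free polyominoes. Our Lemma~\ref{lem:safe} extends this greedy principle to polygons, arbitrary directions, and assemblies with holes. Adding one sticky tile at a time is a different model, studied by Manzoor et al.~\cite{Manzoor} and Becker et al.~\cite{Becker}; the latter prove NP-hardness in three dimensions.

We take three ideas from Agarwal et al.~\cite{AAGH}: their variant of planar satisfiability, the simulation of a three-literal clause by two nested two-way choices, and the class of horizontally monotone assemblies. Their clause gadgets are held together by interlocking hooks. We use no hooks in the gadgets and do the locking with a removable frame, which is what makes complete disassembly possible.

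\section{Partitions and Monotone Curves}\label{sec:knives}

The \emph{body} of an assembly $A$, written $\body(A)$, is the interior of the union of its parts. Its components correspond to the connected components of $A$. The components of $\mathbb R^2\setminus\body(A)$ are closed sets, called \emph{faces}. The unbounded one is the \emph{outer face}. The others are \emph{holes}, and $h(A)$ is their number. Empty regions that touch at a point belong to the same face.

A \emph{$d$-knife} for $A$ is a simple polygonal curve $\gamma$, unbounded at both ends, that avoids the interiors of the parts and meets every line parallel to $d$ in one point or one segment. Its complement consists of two open sides. The \emph{front} side is closed under translation along $d$, and the \emph{back} side under translation along $-d$.

Let $X$ and $Y$ be the sets of parts in front of and behind $\gamma$. Then $\body(X)$ and $\body(Y)$ are the intersections of $\body(A)$ with the two sides. If both sets are nonempty, $(X,Y)$ is a partition in direction $d$. Conversely, every partition has a knife. Taking $d$ to point upward, use the boundary of the union of all upward rays from $X$ and a horizontal half-plane above $A$. We call this the \emph{canonical} knife.

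The components of $\gamma\cap\body(A)$ are the \emph{chords} of $\gamma$. The components of $\gamma\setminus\body(A)$ are its \emph{gaps}; a gap may be a single point. Chords and gaps alternate, and each gap lies in one face.

\begin{lemma}\label{lem:knife}
Let $A$ be connected, and let $\gamma$ be a knife with $m\ge1$ chords that defines the partition $(X,Y)$.
\begin{enumerate}
\item[(i)] The partition is connected if and only if the $m-1$ bounded gaps lie in $m-1$ distinct holes.
\item[(ii)] The holes of $X$ (resp.\ $Y$) are the holes of $A$ contained in the front (resp.\ back) side. In particular, a connected partition satisfies $h(X)+h(Y)=h(A)-(m-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_0,\dots,\Phi_m$ be the faces containing the gaps, in order, so that $\Phi_0=\Phi_m$ is the outer face. Delete the chords from the body one by one. By Euler's formula, a deletion adds one component if the ends of the chord lie in the same component of the current complement, and adds none otherwise. Before the $i$th deletion, exactly the faces $\Phi_0,\dots,\Phi_{i-1}$ have been merged. So that deletion adds a component if and only if $\Phi_i$ is one of them. The last deletion always does. We therefore end with two components exactly when $\Phi_0,\dots,\Phi_{m-1}$ are distinct, which proves (i).

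The complement of $\body(X)$ is the union of the closed back side and the faces of $A$. The faces that meet the closed back side merge with it into the outer face of $X$, and the other faces are unchanged. The same holds for $Y$, which proves (ii).
\end{proof}

\section{Hardness of Connected Assembly Sequencing}\label{sec:hard}

In this section the parts are unit squares, named by their centers in $\mathbb Z^2$. We reduce from \textsc{Monotone Planar 3-SAT with Neighboring Variable Pairs}, which is NP-complete~\cite[Section~2]{AAGH}. An instance is a formula $\phi$ whose variables $x_1,\dots,x_\nu$ are placed in this order on a horizontal line. Each clause has at most three literals, all positive or all negative. The variable--clause incidence graph is drawn without crossings, with the positive clauses and their edges above the line and the negative ones below it. Each 3-clause contains two consecutive variables $x_k,x_{k+1}$. We fix one such \emph{pair} $(k,k+1)$ for each 3-clause.

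We assume that every variable occurs, and we treat a 1-clause as a 2-clause with two parallel edges. The edges on each side are ordered from left to right along the line. As in~\cite{AAGH}, we may assume that the two edges from a 3-clause to its pair are consecutive in this order. Indeed, an edge between them belongs to a clause on $x_k,x_{k+1}$ alone, which makes the 3-clause redundant.

The assembly consists of a \emph{core}, which encodes $\phi$, and a \emph{frame}, which controls the first step.

\subsection{The Core}

The core is a rectangle of squares from which we delete \emph{slits} of width one. A slit consists of two horizontal \emph{arms} joined at one end by a vertical \emph{bend}. The cell at the other end of an arm is its \emph{tip}. Positive clauses give slits shaped like $\sqsubset$, whose arms we call \emph{left arms}. Negative clauses give slits shaped like $\sqsupset$, with \emph{right arms}. See Figure~\ref{fig:core}.

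\paragraph{The arms}
Put $\xi_i=20i$ and $W=20(\nu+1)$. For each variable $x_i$ we form a list of arms, called \emph{group $i$}. It contains a left arm for each positive edge at $x_i$, in left-to-right order, followed by a right arm for each negative edge at $x_i$, in left-to-right order. These are the \emph{variable arms}, and their tips lie in column $\xi_i$. Each 3-clause with pair $(k,k+1)$ also gets an \emph{auxiliary arm}:
\begin{itemize}
\item For a positive clause, it is a left arm with tip in column $\xi_k-3$. It is inserted in group $k$ immediately before the clause's arm for $x_k$.
\item For a negative clause, it is a right arm with tip in column $\xi_{k+1}+3$. It is inserted in group $k+1$ immediately after the clause's arm for $x_{k+1}$.
\end{itemize}
Concatenate groups $1,\dots,\nu$ and place the arms, in this order, in rows $3,6,\dots,V-3$. This defines $V$.

\paragraph{The slits}
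The two arms of a 2-clause form a \emph{long} slit. A 3-clause gives two slits. The arms of its pair form a \emph{short} slit, with bend in column $\xi_k-6$ if the clause is positive and $\xi_{k+1}+6$ if it is negative. Its auxiliary arm and its third variable arm form a long slit. A long slit with arms in rows $y<y'$ has its bend in column $-(y'-y)$ if it is positive and $W+(y'-y)$ if it is negative.

By planarity, the row ranges of two long slits of the same sign are nested or disjoint, so these slits do not meet. The only arms in rows between those of a short positive slit are right arms of group $k$, which stay to the right of its bend. The symmetric statement holds for short negative slits. It follows that cells of different slits are at $L_\infty$-distance at least $3$.

The core $K$ consists of the squares in $[-V,W+V]\times[0,V]$ that belong to no slit. It is connected, and its holes are the slits. The rules of the construction are symmetric under the half-turn $\rho(x,y)=(W-x,V-y)$, combined with reversing the order of the variables and exchanging the signs.

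\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.68,yscale=0.5]
\draw[gray,line width=2pt] (0,1)--(2,1) (0,3)--(4.5,3) (0,6)--(7.3,6);
\draw[line width=2pt] (2,2)--(6.2,2)--(6.2,4)--(4.5,4);
\draw[line width=2pt] (5.3,5)--(9.5,5)--(9.5,7)--(7.3,7);
\draw[dotted] (2,7.6)--(2,0.3) node[below]{$\xi_k$};
\draw[dotted] (4.5,7.6)--(4.5,0.3) node[below]{$\xi_{k+1}$};
\draw[dotted] (7.3,7.6)--(7.3,0.3) node[below]{$\xi_j$};
\draw[dotted] (8.7,7.6)--(8.7,0.3) node[below]{$W$};
\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[scale=0.18]
\fill[gray!25] (-2,0) rectangle (8,4);
\node at (3,2) {$K$};
\draw[line width=1.4pt] (0,4)--(0,12)--(12,12)--(12,-6)--(14,-6)--(14,14)--(-4,14)--(-4,-6)--(0,-6)--(0,-1);
\draw[gray,line width=1.4pt] (6,0)--(6,-8)--(-6,-8)--(-6,10)--(-8,10)--(-8,-10)--(10,-10)--(10,10)--(6,10)--(6,5);
\node at (16,12) {$F$};
\node at (-10.5,-8) {$F'$};
\end{tikzpicture}
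\caption{Left: the two slits of a clause $(\lnot x_k\lor\lnot x_{k+1}\lor\lnot x_j)$, with left arms of other clauses in gray. Right: the frame. Neither drawing is to scale.}
\label{fig:core}
\end{figure}

\begin{lemma}\label{lem:sound}
If $K$ has a connected partition $(X,Y)$ in the upward direction with $(0,0)\in X$ and $(W,V)\in Y$, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\gamma$ be a knife of the partition. Call a left arm \emph{free} if the center of its tip is strictly above $\gamma$, and a right arm \emph{free} if the center of its tip is strictly below $\gamma$.

Let $\sigma$ be a positive slit, and let $\ell$ be a vertical line that crosses both arms between the bend and the tips. We claim that if $\sigma\cap\ell$ is strictly above $\gamma$, then $\sigma$ has a free arm. Otherwise $\gamma$ meets both arms to the right of $\ell$ but misses $\sigma\cap\ell$. Then $\gamma\cap\sigma$ is disconnected, contrary to Lemma~\ref{lem:knife}(i).

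Since $(0,0)\in X$, the claim applies to every long positive slit, with the line $x=0$. Suppose that the free arm it provides is auxiliary. Both arms of the clause's short slit pass above the tip of that arm, so the claim applies to the short slit, with the vertical line through this tip. Thus every positive clause has a free variable arm. By symmetry, so does every negative clause.

The tips of the variable arms of group $i$ lie in one column, with the left arms below the right arms. Hence a left and a right variable arm of that group cannot both be free. Setting $x_i$ to true exactly when it has a free left variable arm satisfies $\phi$.
\end{proof}

For the converse, we need a class of assemblies that are easy to take apart. A square of an assembly is an \emph{exit} if it is the rightmost square of its row. The assembly is \emph{right-monotone} if every square is joined to an exit by a path with no leftward step. \emph{Left-monotone} assemblies are defined symmetrically. Agarwal et al.~\cite[Section~5]{AAGH} found one connected partition in such assemblies. We need a complete sequence.

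\begin{lemma}\label{lem:mono}
A connected right-monotone or left-monotone assembly is decomposable by vertical translations.
\end{lemma}

\begin{proof}
Let $B$ be connected and right-monotone, with $|B|\ge2$. It suffices to find a connected vertical partition into right-monotone assemblies. Let $\tau$ be the leftmost column of $B$, and let $C_1,\dots,C_r$ be the components that remain when this column is deleted. If $r=0$, lift the top square. If $r=1$, lift the topmost maximal run of squares in column $\tau$. In both cases the remainder is connected.

Suppose that $r\ge2$. Each $C_i$ contains an exit. We claim that no exit of $C_j$ lies in a row between those of two exits of $C_i$, for $i\ne j$. Join the latter two by a path in $C_i$, and extend it by rightward rays from both ends. The resulting curve separates the rightward ray of the middle exit from column $\tau$. But $C_j$ joins that exit to column $\tau$ without meeting the curve, a contradiction.

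Let $C_1$ be the component with the highest exit. By the claim, all its exits are higher than all exits of $C_2,\dots,C_r$. It follows that no square of $C_j$, $j>1$, is above a square of $C_1$ in the same column. Indeed, the monotone paths from two such squares, extended by rightward rays, are disjoint $x$-monotone curves, and so keep their vertical order.

Let $y_0$ be the lowest row in which $C_1$ is adjacent to a square of column $\tau$. Let $X$ consist of $C_1$ and the squares $(\tau,y)\in B$ with $y\ge y_0$. Then $X$ can be lifted. All contacts of $C_2,\dots,C_r$ with column $\tau$ are below row $y_0$. So the only adjacency between $X$ and $B\setminus X$ is that of $(\tau,y_0)$ and $(\tau,y_0-1)$. It is a bridge, and both sides are connected.

In all cases no $C_i$ is split, so the squares outside column $\tau$ keep their monotone paths. A side contained in column $\tau$ consists of exits. In any other side, connectivity lets each square of column $\tau$ walk vertically and then step to the right. Thus both sides are right-monotone.
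\end{proof}

\begin{lemma}\label{lem:complete}
If $\phi$ is satisfiable, then $K$ has a connected partition $(X,Y)$ in the upward direction such that $X$ is right-monotone and contains all squares with $x\le0$, and $Y$ is left-monotone and contains all squares with $x\ge W$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Call a 3-clause \emph{active} if both literals of its pair are false. Define
\[
c_i=\begin{cases}
\xi_i+6.5&\text{if a negative clause with pair $(i-1,i)$ is active},\\
\xi_i-6.5&\text{if a positive clause with pair $(i,i+1)$ is active},\\
\xi_i+1.5&\text{otherwise, if $x_i$ is true},\\
\xi_i-1.5&\text{otherwise, if $x_i$ is false}.
\end{cases}
\]
Thus $c_i>\xi_i$ exactly when $x_i$ is true. Put $\eta_0=-1.5$ and $\eta_\nu=V+1.5$. For $0<i<\nu$, let $\eta_i$ be the height midway between groups $i$ and $i+1$, with one adjustment. If a clause with pair $(i,i+1)$ is active, lower $\eta_i$ by $3$ if the clause is negative, and raise it by $3$ if the clause is positive. Raising $\eta_{i-1}$ requires $x_i$ to be false and lowering $\eta_i$ requires it to be true, so $\eta_{i-1}\le\eta_i$.

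Let $\gamma$ be the rising staircase that follows the line $x=c_i$ from height $\eta_{i-1}$ to height $\eta_i$, for each $i$, and is horizontal elsewhere. Let $X$ and $Y$ be the sets of squares above and below it.

\emph{Connectivity.} The staircase enters and leaves the rectangle once. By Lemma~\ref{lem:knife}(i), it suffices to show that it meets each slit in a connected set. By symmetry we consider only negative slits.

A short negative slit with pair $(k,k+1)$ lies below height $\eta_{k+1}$, because an auxiliary arm follows it in group $k+1$. If its clause is active, the slit also lies above height $\eta_k$, because its lower arm is the last arm of group $k$. In that case $\gamma$ meets the slit exactly along the right side of its bend. If the clause is not active, then $c_{k+1}\le\xi_{k+1}+1.5$, and $\gamma$ passes to the left of the bend. It also passes to the left of every long negative bend.

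Apart from the arms of short slits of active clauses, each arm of group $i$ lies between heights $\eta_{i-1}$ and $\eta_i$. Hence $\gamma$ crosses such an arm at most once. It crosses a variable arm only if the corresponding literal is false, and an auxiliary arm only if its clause is active. Since $\phi$ is satisfied, $\gamma$ crosses at most one arm of each long slit. It also crosses at most one arm of the short slit of an inactive clause. So the partition is connected.

\emph{Monotonicity.} Every core square above a square of $X$ in the same column is in $X$. Moreover, we have just seen that no square of $X$ lies to the right of a negative bend in one of its rows. Start at any square of $X$ and walk right. If the walk stops before an exit, it has therefore met the tip of a right arm or the left side of a positive bend. Walk up along this obstacle to the first row above it, and continue to the right. The spacing of the slits ensures that these squares exist. Every step goes right or up, so the walk ends at an exit. The argument for $Y$ is symmetric.
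\end{proof}

\subsection{The Frame}

Put $R=V+2$, $H=V+4+(V+3)(W+2R+4)$, and $L=V-H$. Let $F$ be the path of squares with successive corners
\begin{gather*}
(0,V+1),\ (0,H-2),\ (W+R+2,H-2),\ (W+R+2,L+4),\ (W+R+4,L+4),\\
(W+R+4,H),\ (-R,H),\ (-R,L+4),\ (0,L+4),\ (0,-2).
\end{gather*}
Let $F'=\rho(F)$ and $A_\phi=K\cup F\cup F'$; see Figure~\ref{fig:core}. The \emph{ends} of $F$ and $F'$ are $(0,-2)$ and $(W,V+2)$. Call a direction \emph{steep} if its horizontal displacement is at most $1/(V+3)$ per unit of vertical displacement. The frame has three properties.
\begin{enumerate}
\item[(F1)] $F$ and $F'$ are induced paths and are not adjacent to each other. Each is attached to $K$ by a single adjacency, at its first square.
\item[(F2)] A core square or the end of $F'$, when translated, hits $F$ unless it moves steeply downward. A core square or the end of $F$ hits $F'$ unless it moves steeply upward.
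\item[(F3)] A square moving steeply upward hits every stationary square that is above it in the same column at distance at most $V+2$.
\end{enumerate}
Properties (F1) and (F3) follow directly from the definitions. For (F2), observe that $F$ contains the left, top, and right sides of the rectangle $[-R,W+R+4]\times[L+4,H]$. A ray that starts inside it at height at least $0$ and leaves through the bottom side is steep, by the choice of $H$.

\begin{lemma}\label{lem:frame}
If $A_\phi$ has a connected partition in some direction, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Suppose that the partition breaks an adjacency within $F$, or the one between $F$ and $K$. This adjacency is a bridge by (F1). So one side is a terminal subpath of $F$, and the other contains $K\cup F'$. By (F2), the end of $F$ must move steeply upward relative to $K\cup F'$. By (F3) it then hits $(0,0)$, which is impossible. Hence $F$ lies on one side, and likewise $F'$.

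If $F$ and $F'$ were on the same side, the other side would consist of core squares, and by (F2) it could not move. So write the partition as $(X,Y)$ with $F\subseteq X$ and $F'\subseteq Y$. By (F2), $X$ moves steeply upward. By (F3), we have $(0,0)\in X$ and $(W,V)\in Y$, and no core square of $Y$ is above a core square of $X$ in the same column. The sets $X\cap K$ and $Y\cap K$ are connected by (F1). Now apply Lemma~\ref{lem:sound}.
\end{proof}

\begin{lemma}\label{lem:yes}
If $\phi$ is satisfiable, then $A_\phi$ is decomposable by vertical translations.
\end{lemma}

\begin{proof}
Take $(X,Y)$ from Lemma~\ref{lem:complete}. In every column, the squares of $X\cup F$ are above those of $Y\cup F'$. Both sets are connected, so we may begin by lifting $X\cup F$.

Divide $F$ into maximal vertical runs; a run may be a single square. Remove these runs from $X\cup F$ in path order, starting at the end of $F$. When its turn comes, each run has nothing above it or nothing below it, so a vertical translation removes it. The rest stays connected, and each run can be taken apart from the top. What remains is $X$, which is decomposable by Lemma~\ref{lem:mono}. The set $Y\cup F'$ is handled symmetrically.
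\end{proof}

The assembly $A_\phi$ has polynomial size and is constructed in polynomial time. A sequence consists of $n-1$ partitions, each of which can be checked in polynomial time~\cite{WL,HLW}, so the problem is in NP. We obtain the following result.

\begin{theorem}\label{thm:np}
For a connected assembly of unit-grid squares, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(a)] it has a connected sequence that uses only vertical translations;
\item[(b)] it has no connected partition in any direction.
\end{enumerate}
In particular, \textsc{Connected Sequencing} for unit-grid squares is NP-complete whenever $D$ contains the vertical direction.
\end{theorem}

\subsection{Unit-Grid Cubes}

Regard $A_\phi$ as a layer of unit cubes in the plane $z=0$, with the $y$-axis still vertical. To block motions out of this plane, we splice a tall fence into each frame path.

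Put $c=W+R+1$, $r=10(W+R)$, and $H^*=H+3r(H-L)$. At each of the $4r$ integer points $(x,z)$ of the diamond $|x-c|+|z|=r$, place a \emph{pole} consisting of the cubes with $V-H^*\le y\le H^*$. No two poles share a face. Go around the diamond the long way from $(c+r-2,2)$ to $(c+r-1,1)$. Join each two consecutive poles by one cube with $|x-c|+|z|=r+1$, alternately at the bottom and at the top, starting at the bottom. The result is an induced path whose ends are the tops of the first and last poles.

Delete $(c,H,0)$ from $F$, and connect the two loose ends to the fence by paths with the following corners:
\begin{gather*}
(c-1,H,0),\ (c-1,H^*{+}4,0),\ (c+r-2,H^*{+}4,0),\ (c+r-2,H^*{+}4,2),\ (c+r-2,H^*,2);\\
(c+1,H,0),\ (c+1,H^*{+}2,0),\ (c+r-1,H^*{+}2,0),\ (c+r-1,H^*{+}2,1),\ (c+r-1,H^*,1).
\end{gather*}
This is the new $F$. For the new $F'$, repeat the construction with radius $2r$ and the same $H^*$, and apply $\rho$ to the first two coordinates. The two fences are nested and far apart, and both surround the planar assembly.

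\begin{theorem}\label{thm:cubes}
Theorem~\ref{thm:np} also holds for unit-grid cubes, with directions in $\mathbb R^3$. In particular, it is NP-complete to decide whether such an assembly has a connected partition in some direction.
\end{theorem}

\begin{proof}
Now call a direction steep if, over a vertical distance of $H-L$, it changes each of $x$ and $z$ by less than $1$. Properties (F1) and (F3) still hold.

For (F2), consider a core cube or the end of $F'$. If it moves steeply upward, it hits the bar of $F$ at height $H$; the deleted cube of that bar is not above the core. If its direction is not steep, the projection of its center reaches the diamond after a vertical displacement of at most $3r(H-L)$. At that moment the center is within $1/2$ of the axis of a pole in both $x$ and $z$, and within the pole's height range. So the cube hits $F$. The same bounds apply to $F'$. Lemma~\ref{lem:frame} used only (F1)--(F3) and Lemma~\ref{lem:sound}, so it remains valid.

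The connecting paths of $F$ pass above $Y\cup F'$, and those of $F'$ pass below $X\cup F$. Hence the first step in Lemma~\ref{lem:yes} is still possible. When $F$ is then removed in path order, the runs on the connecting paths can be lifted, and the runs on the fence can be lowered. So Lemma~\ref{lem:yes} remains valid too.
\end{proof}

\section{A Polynomial-Time Algorithm for a Fixed Number of Holes}\label{sec:alg}

We return to arbitrary polygonal parts and prove the following theorem.

\begin{theorem}\label{thm:xp}
Let $A$ be a connected planar assembly with $N$ vertices and $h$ holes. After polynomial-time preprocessing of $D$, one can find a connected sequence for $A$, or determine that none exists, in $N^{O(h+1)}$ time.
\end{theorem}

Call a connected partition $(X,Y)$ of $A$ \emph{safe} if $h(X)+h(Y)=h(A)$. By Lemma~\ref{lem:knife}, this means that its knives have one chord and meet no hole. A sequence contains at most $h$ partitions that are not safe. We show that safe partitions can be chosen greedily, and that the others fall into few classes of interchangeable partitions.

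\subsection{Cutting along a knife in stages}

A knife of a connected partition of $A$ may cut a subassembly into many pieces. The next lemma gives a condition under which these pieces can be produced by connected partitions. The condition says that, whenever the knife returns to the outer face, it can escape in one fixed direction.

\begin{lemma}\label{lem:stages}
Let $B$ be a connected assembly, $\gamma$ a $d$-knife for $B$, and $u$ any direction. Suppose that
\begin{enumerate}
\item[(i)] $\gamma$ meets each hole of $B$ in a connected or empty set, and
\item[(ii)] each bounded gap in the outer face contains a point from which the ray in direction $u$ misses $\body(B)$.
\end{enumerate}
Then successive connected partitions in direction $d$ split $B$ into the connected components of the sets of parts on the two sides of $\gamma$. If $\gamma$ meets no hole, all these partitions are safe.
\end{lemma}

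\begin{proof}
Take $d$ to be vertical. After a reflection, we may assume that $u$ has a nonnegative $x$-component. Traverse $\gamma$ from left to right. We use induction on the number $m$ of chords, the case $m=0$ being trivial. Let the $j$th chord be the first one that ends in the outer face. If $j=m$, Lemma~\ref{lem:knife} shows that $\gamma$ itself defines a connected partition.

Otherwise, let $p$ be the point given by (ii) in the gap after chord $j$. Let $\gamma'$ follow $\gamma$ up to $p$, continue along $u$ until it is far from $B$, and then go horizontally to the right. If $u$ is vertical and retraces a piece of this gap, delete the doubled piece. Then $\gamma'$ is a $d$-knife whose chords are the first $j$ chords of $\gamma$. By (i) and Lemma~\ref{lem:knife}, it defines a connected partition $(B_1,B_2)$. If $\gamma$ meets no hole, then $j=1$ and this partition is safe.

Each remaining chord of $\gamma$ lies in $\body(B_1)$ or in $\body(B_2)$, and these are all the chords of $\gamma$ with respect to the two new assemblies. We check the hypotheses for $B_i$. Condition (i) persists, because the holes of $B_i$ are holes of $B$.

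For (ii), let $g$ be a bounded gap with respect to $B_i$ that lies in the outer face of $B_i$. It follows the $l$th original chord for some $j<l<m$, and it contains the original gap $g'$ after that chord. Suppose that $g'$ lies in a hole of $B$. By (i), $\gamma'$ misses this hole. The hole contains an endpoint of a chord of $B_i$, so it lies on the side of $B_i$ and is a hole of $B_i$. This contradicts the choice of $g$. Hence $g'$ lies in the outer face of $B$ and contains the required point. Induction applied to $B_1$ and $B_2$ completes the proof.
\end{proof}

\subsection{Exchanging partitions}

Given two partitions $(S,T)$ and $(X,Y)$ of $A$, we call the connected components of $S\cap X$, $S\cap Y$, $T\cap X$, and $T\cap Y$ their \emph{fragments}.

\begin{lemma}\label{lem:safe}
If $A$ is decomposable and $(S,T)$ is a safe partition of $A$, then $S$ and $T$ are decomposable.
\end{lemma}

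\begin{proof}
We use induction on $|A|$. Let $\alpha$ be a $d$-knife of $(S,T)$. Let $(X,Y)$ be the first partition in a connected sequence for $A$, and let $\gamma$ be an $e$-knife of it, with $e\in D$.

First we cut $X$ along $\alpha$. This knife meets no hole of $A$, and hence no hole of $X$. A bounded gap of $\alpha$ with respect to $X$ lies within the unique chord of $\alpha$ in $A$. It is thus contained in $\body(A)\setminus\body(X)$, and so in the closed back side of $\gamma$. Rays from there in direction $-e$ miss $\body(X)$. By Lemma~\ref{lem:stages}, safe partitions split $X$ into its fragments. Since $X$ is decomposable and smaller than $A$, repeated use of the induction hypothesis shows that these fragments are decomposable. The same argument applies to $Y$. Hence all fragments are decomposable.

Next we cut $S$ along $\gamma$. The holes of $S$ are holes of $A$, so condition (i) of Lemma~\ref{lem:stages} holds. The outer face of $S$ is the union of the outer face of $A$ and the closed back side of $\alpha$. A bounded gap of $\gamma$ with respect to $S$ lies between two points of $\body(A)$ on $\gamma$, so by Lemma~\ref{lem:knife}(i) it misses the outer face of $A$. If it lies in the outer face of $S$, it therefore lies in the closed back side of $\alpha$. Condition (ii) follows, with $u=-d$.

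Thus connected partitions in direction $e$ split $S$ into fragments, all of which are decomposable. So $S$ is decomposable, and by symmetry so is $T$.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $(X,Y)$ and $(X',Y')$ be connected partitions of $A$ in the same direction $d\in D$, with knives $\gamma$ and $\gamma'$ that have the same gaps. If $X$ and $Y$ are decomposable, then so are $X'$ and $Y'$.
\end{lemma}

\begin{proof}
A point of $\gamma'$ outside $\body(X)$ lies either in $\body(A)\setminus\body(X)$ or in a common gap. In both cases it lies in the closed back side of $\gamma$. So it belongs to the outer face of $X$, and its ray in direction $-d$ misses $\body(X)$. By Lemma~\ref{lem:stages}, safe partitions in direction $d$ split $X$ into fragments. By symmetry, the same is true of $Y$, $X'$, and $Y'$. Lemma~\ref{lem:safe}, applied within $X$ and $Y$, shows that all fragments are decomposable. Hence $X'$ and $Y'$ are decomposable.
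\end{proof}

\subsection{Overall algorithm}

\paragraph{Preprocessing}
Whether one part blocks another can change only at a direction parallel to a segment joining two vertices~\cite{WL}. These directions cut the circle of directions into $O(N^2)$ points and open arcs. We keep one member of $D$ from each point or arc that contains one. This does not affect decomposability.

We also subdivide the sides of the parts at all vertices lying on them, which gives $O(N)$ \emph{edges}. The relative interior of an edge lies entirely inside or entirely outside the body of any subassembly. Since a knife avoids the interiors of the parts, each of its chords is a path of whole edges.

\paragraph{Signatures}
The \emph{signature} of a knife consists of its direction and, for each chord in order, the first and last directed edge of that chord. For some $M=O(N^6)$, there are at most $(M/2)^j$ possible signatures with $j+1$ chords, for every $j\ge1$.

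We \emph{test} a possible signature with direction $d$ and $m$ chords as follows. Take $d$ to be vertical. For each chord, search for a path with the prescribed first and last edges that lies in the body except at its endpoints, never moves left, and never reverses an edge it has just traversed. This is a reachability problem on directed edges. Then delete the $m$ paths from the body. The test succeeds if the result is a connected partition $(X',Y')$ in direction $d$ with $h(X')+h(Y')=h(A)-(m-1)$. It takes polynomial time.

Suppose that the signature belongs to a knife $\gamma$ of a connected partition. Then all the searches succeed. Replace the chords of $\gamma$ by the paths found. The new curve never moves left. It never reverses either, because the first and last edges of each chord are unchanged. It is therefore a knife with the same gaps as $\gamma$. By Lemma~\ref{lem:knife} the test succeeds, and Lemma~\ref{lem:gaps} applies to the partition it returns.

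\paragraph{The recursion}
A single part is decomposable. For a larger connected assembly, we proceed in two steps.
\begin{enumerate}
\item Test all signatures with one chord. If some test succeeds, recurse on the two sides of this one safe partition, and report success exactly when both calls succeed.
\item Otherwise, test all signatures with $2,\dots,h(A)+1$ chords. Recurse on both sides of every partition found, and report success if both calls succeed for one of them.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:xp}]
A successful run exhibits a connected sequence. Conversely, suppose that $A$ is decomposable. If Step~1 finds a partition, both sides are decomposable by Lemma~\ref{lem:safe}. Otherwise, Step~2 tests the signature of the first partition of some sequence, and both resulting sides are decomposable by Lemma~\ref{lem:gaps}. Correctness follows by induction.

Let $Q=N^{O(1)}$ bound the time for one test, and also the time for all tests of Step~1. We show by induction that a call with $n$ parts and $h$ holes takes time at most $(2n-1)M^hQ$. If Step~1 finds a partition, the time is at most $Q+(2n-2)M^hQ$. In Step~2, a signature with $j+1$ chords leaves at most $h-j$ holes on either side. The time is then at most
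\[
Q+\sum_{j=1}^h (M/2)^j\,(2n-1)M^{h-j}Q
= Q+(1-2^{-h})(2n-1)M^hQ\le(2n-1)M^hQ.\qedhere
\]
\end{proof}

For comparison with the next section, we note that a single step needs only the identities of the holes that the knife visits.

\begin{proposition}\label{prop:one}
A connected partition in a direction from $D$ can be found, if one exists, in $2^hN^{O(1)}$ time after preprocessing.
\end{proposition}

\begin{proof}
Consider each of the $O(N^2)$ directions in turn, and take it to be vertical. A canonical knife is a path in the subdivision formed by the edges, the vertical lines through the vertices, and one horizontal line above $A$. Search for a left-to-right path in this subdivision that avoids the interiors of the parts and never reverses. A state records the current directed edge, the set of holes visited, and whether the body has been entered. This suffices to enforce the condition of Lemma~\ref{lem:knife}(i), and there are $2^hN^{O(1)}$ states.
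\end{proof}

\section{Parameterized Hardness in the Number of Holes}\label{sec:w1}

In this section all directions are permitted. We reduce from \textsc{Grid Tiling with $\le$}. An instance consists of nonempty sets $S_{i,j}\subseteq\{1,\dots,n_0\}^2$ for $1\le i,j\le k$. The task is to choose $(a_{i,j},b_{i,j})\in S_{i,j}$ so that $a_{i,j}\le a_{i+1,j}$ and $b_{i,j}\le b_{i,j+1}$ wherever these are defined. The problem is W[1]-hard in $k$, and under ETH it has no $f(k)n_0^{o(k)}$-time algorithm~\cite{MS}, \cite[Section~14.4]{Cygan}. Multiply all first coordinates by $n_0$ and put $q=n_0^2$. All coordinates then lie in $\{1,\dots,q\}$, and different pairs $(a,b)$ have different values of $5a-b$.

Each cell $(i,j)$ becomes a hole-free \emph{block}, and neighboring blocks are joined by \emph{ladders}. A ladder can be cut at any height, which leaves a stub on each block. A block can be opened only if its stubs are short enough for one of its pairs $(a,b)$.

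\subsection{The Construction}

Let $\eps=1/(Cq^2)$ for a sufficiently large absolute constant $C$. Suppose that parts $P$ and $P'$ share a segment, and that a direction $d$ points across it into $P$. To make a \emph{joint of direction $d$}, cut out of $P'$ a small parallelogram with one side on this segment and two sides parallel to $d$, and add it to $P$. Afterwards, $P$ can leave $P'$ in direction $d$ and in no other direction.

\paragraph{The block}
We describe the block of a set $S$ in local coordinates; see Figure~\ref{fig:block}. Its outline is the rectangle $[-13,13]\times[-22,22]$ together with two \emph{horns}. The upper horn is the triangle with vertices $(10,22)$, $(13,25)$, $(13,22)$, and the lower horn is its reflection in the origin. For each $(a,b)\in S$, define two lines:
\begin{align*}
&\text{the \emph{upper line}, through } (8,\,24+(a+1)\eps)\text{ and }(-8,\,24+(b+1)\eps);\\
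&\text{the \emph{lower line}, through } (-8,\,-24+a\eps)\text{ and }(8,\,-24+b\eps).
\end{align*}
They meet the slanted sides of the upper and lower horns at $(12,24)+(s,s)$ and $(-12,-24)+(s',s')$, respectively, where
\[
s=\eps+\tfrac14(5a-b)\eps+O(q^2\eps^2),\qquad s'=\tfrac14(5a-b)\eps+O(q^2\eps^2).
\]
The segment between these two points is the \emph{seam} of $(a,b)$. The seams are ordered by $5a-b$ at both ends, so they are disjoint and $\Omega(\eps)$ apart. They cut the outline into parts $w_0,\dots,w_{|S|}$, from left to right, which we call \emph{slabs}. In the middle of each seam, put a joint of size $\eps^3$ that lets the left slab leave in direction $(-1,1)$.

At each end of each seam, add a \emph{staple}. This is a triangular part of size $\eps^2$ outside the horn, whose base lies on the horn and is centered at the end of the seam. It has a joint of size $\eps^3$ with each of the two slabs that it touches. These joints let an upper staple leave to the left along its upper line, and a lower staple leave to the right along its lower line.

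\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.13,yscale=0.085]
\draw[fill=gray!15] (-13,22)--(10,22)--(13,25)--(13,-22)--(-10,-22)--(-13,-25)--cycle;
\draw (-12.5,-24.5)--(11.5,23.5) (-11.5,-23.5)--(12.5,24.5);
\draw[line width=2pt] (8,22)--(8,26) (-8,22)--(-8,26) (8,-22)--(8,-26) (-8,-22)--(-8,-26);
\draw[dashed,->] (12,24)--(-20,24);
\draw[dashed,->] (-12,-24)--(20,-24);
\node[above] at (8,26) {$a$}; \node[above] at (-8,26) {$b$};
\node[below] at (-8,-26) {$a$}; \node[below] at (8,-26) {$b$};
\node at (-6,8) {$w_0$}; \node at (6,-8) {$w_{|S|}$};
\end{tikzpicture}
\caption{A block with two seams and four ladders. Staples at the ends of the seams leave along nearly horizontal lines (dashed), each of which crosses two ladders.}
\label{fig:block}
\end{figure}

\paragraph{The ladders}
Center the block of $S_{i,j}$ at $i(-16,-48)+j(16,-48)$. Its point $(-8,-24)$ coincides with the point $(8,24)$ of block $(i+1,j)$, and there we put an \emph{$a$-ladder}. Its point $(8,-24)$ coincides with the point $(-8,24)$ of block $(i,j+1)$, and there we put a \emph{$b$-ladder}. A ladder is omitted if one of its blocks does not exist.

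A ladder at a point $o$ consists of $q+1$ \emph{levels}. Level $t$ occupies the square of side $\eps$ centered at $o+(0,t\eps)$. A post of width $\eps$, added to the first slab of the lower block, reaches the bottom of level $1$. Another post, added to the last slab of the upper block, reaches the top of level $q+1$. We regard these two slabs as levels $0$ and $q+2$.

Each level $t\in\{1,\dots,q+1\}$ has two parts. Bisect its square vertically into $L_t$ and $R_t$, and make a joint of size $\eps^2$ that lets $R_t$ leave in direction $\delta=(40,1)$. Then widen their common boundary into an empty channel of width $\eps^4$. Now $L_t$ and $R_t$ do not touch, but $R_t$ can leave $L_t$ only in directions within angle $O(\eps^2)$ of $\delta$. The parts $L_t$ form one path between the posts, and the parts $R_t$ form another, with flat horizontal contacts.

The lines are placed so that the following holds for an $a$-ladder. The upper line of a pair $(a,b)$ of the lower block passes through the center of level $a+1$. The lower line of a pair $(a,b)$ of the upper block passes through the center of level $a$. The same holds for $b$-ladders, with $b$ in place of $a$.

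The assembly is connected and can be constructed with rational coordinates in polynomial time. It has one hole in each ladder and one for each bounded face of the grid, so $h=2k(k-1)+(k-1)^2<3k^2$.

\subsection{Proof of Correctness}

\begin{lemma}\label{lem:tileyes}
If the tiling instance has a solution, then the assembly is decomposable.
\end{lemma}

\begin{proof}
In each $a$-ladder, assign levels $1,\dots,a$ to the lower block, where $a$ is the first coordinate of the pair chosen for that block. Assign the other levels to the upper block. Treat the $b$-ladders in the same way. Lift the blocks vertically, each with its stubs, in order of increasing $i+j$. Nothing is above a block when it is lifted. The remainder is connected, since each remaining block has a descending path to block $(k,k)$.

Consider one block with its stubs. The two lines of its chosen pair miss the stubs. For the upper line this holds by the assignment of levels, and for the lower line it follows from the tiling inequalities. Remove the two staples of this pair. Then split the block along their seam in direction $(-1,1)$. This is possible because, apart from the joint, the two halves lie on opposite sides of the line containing the seam.

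The left half carries the upper stubs, and its portion of the upper horn has height at most $24+O(q\eps)$. In the stub at $x=8$, remove all the parts $R_t$ together in direction $\delta$. By the time they reach the horn they have risen by more than $1/25$, so they clear it. Lift the parts $L_t$ together, and then repeat with the stub at $x=-8$. Each removed stack comes apart vertically. All remaining staples of this half can now leave along their lines, after which the slabs come off from left to right. The right half is handled symmetrically.
\end{proof}

For the converse, fix a connected sequence. For a block $u$, let $B_u$ be the smallest node of the sequence that contains all slabs of $u$.

\begin{lemma}\label{lem:ladder}
Let a ladder join a lower block $u$ to an upper block $v$. For some $p\in\{0,\dots,q+1\}$, the node $B_u$ contains levels $0,\dots,p$ and the node $B_v$ contains levels $p+1,\dots,q+2$.
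\end{lemma}

\begin{proof}
Let $p\le q+1$ be maximal such that $B_u$ contains levels $0,\dots,p$. Let $p'\ge0$ be minimal such that $B_v$ contains levels $p'+1,\dots,q+2$. It suffices to show that $p'\le p$, so suppose that $p<p'$.

On the path from the root to $B_u$, consider the first partition that separates a part of level $p+1$ from $B_u$. If only $L_{p+1}$ leaves, its relative motion is close to $-\delta$. This direction points downward, so the part hits level $p$. If only $R_{p+1}$ leaves, its motion is close to $\delta$. In the coordinates of $u$, it then reaches $x=13$ at a height between $24$ and $24.6$, so it hits the upper horn. Both cases are impossible, and the two parts leave together.

Let $Z$ be the node that receives them. It contains no part of level $p$. Since $Z$ is connected, it must join $L_{p+1}$ to $R_{p+1}$ through the upper post. So $Z$ contains levels $p+1,\dots,q+2$.

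By the same argument for $v$, some node $Z'$ contains levels $0,\dots,p'$ and no part of level $p'+1$. The nodes $Z$ and $Z'$ share level $p+1$, so one contains the other. But level $p$ is only in $Z'$, and level $p'+1$ is only in $Z$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:tileno}
If the assembly is decomposable, then the tiling instance has a solution.
\end{lemma}

\begin{proof}
The partition of $B_u$ separates two consecutive slabs of $u$. Choose for $u$ the pair $(a_u,b_u)$ of their seam. The joint of this seam forces the direction of the partition to be $\pm(-1,1)$. Neither staple of the seam belongs to $B_u$, since it would be separated from one of the two slabs in a direction that its joint forbids. Both staples therefore left in earlier partitions, moving along their lines relative to $B_u$. Consequently, $B_u$ does not contain any level whose center lies on one of these two lines.

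Consider an $a$-ladder from $u=(i+1,j)$ up to $v=(i,j)$, and take $p$ from Lemma~\ref{lem:ladder}. The upper line chosen for $u$ passes through level $a_u+1$, so $p\le a_u$. The lower line chosen for $v$ passes through level $a_v$, so $a_v\le p$. Hence $a_v\le a_u$. The $b$-ladders give the other inequalities in the same way.
\end{proof}

Since $h<3k^2$ and $N$ is polynomial in $k$ and $n_0$, Lemmas~\ref{lem:tileyes} and~\ref{lem:tileno} give the following result.

\begin{theorem}\label{thm:w1}
\textsc{Connected Sequencing} for polygons, with all directions permitted, is W[1]-hard parameterized by the number $h$ of holes. Unless ETH fails, it cannot be solved in $f(h)N^{o(\sqrt h)}$ time for any computable function $f$.
\end{theorem}

\section{Conclusion}

Finding a complete connected assembly sequence in the plane is NP-complete, already for unit-grid squares. For polygons, the problem is solvable in polynomial time for every fixed number of holes, but it is not fixed-parameter tractable in that number unless $\mathrm{FPT}=\mathrm{W}[1]$. Lemma~\ref{lem:safe} also gives an exact pruning rule for any planar planner in this model: there is never a need to backtrack over a partition that opens no hole.

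Two questions about the number of holes remain. First, the exponent in Theorem~\ref{thm:xp} is linear in $h$, while Theorem~\ref{thm:w1} excludes only exponents $o(\sqrt h)$. Second, the reduction in Section~\ref{sec:w1} uses nonconvex parts and many directions. We do not know whether the problem is fixed-parameter tractable in $h$ for unit-grid squares, or for a bounded number of directions.

\end{document}
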